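\documentclass{amsart}
\usepackage{amssymb,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\rk}{rk}
\newcommand{\D}{\operatorname{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Closed orbits in products and orthogonal sets of roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The invariant $\delta(G)$ of Domokos and Szab\'o counts the factors needed to witness that an orbit of an algebraic group $G$ in a product of affine varieties is closed.
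They asked whether it is finite for every reductive group.
We show that it is, and find its exact value in every characteristic: $\delta(G)=2r+s$, where $r$ is the rank and $s$ is the largest number of pairwise orthogonal roots.
The proof treats $\delta(G)$ as a Helly number for the domains of a partial action on the spherical building.
As applications, we prove a Helly theorem for parabolic subgroups, which is sharp whenever the Weyl group contains $-1$, and we classify the linear algebraic groups in characteristic zero for which $\delta(G)$ is finite.
\end{abstract}

\maketitle

\section{Introduction}

The classical theorem of Steinitz \cite{Steinitz} says that if the origin is interior to the convex hull of a subset of $\R^r$, then it is interior to the convex hull of at most $2r$ of its points.
This can be read as a statement about a torus of rank $r$.
A vector in a representation has closed orbit and finite stabilizer exactly when its weights surround the origin, so these two properties are always witnessed by $2r$ coordinates.
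In this paper we find the number that replaces $2r$ for an arbitrary reductive group.

Let $G$ be a linear algebraic group over an algebraically closed field, acting diagonally on a product $X=X_1\times\cdots\times X_m$ of affine $G$-varieties.
For $x\in X$ and $I\subseteq\{1,\dots,m\}$, write $x_I$ for the projection of $x$ to $X_I=\prod_{i\in I}X_i$.

\begin{definition}[{\cite[Definition 5.1]{DS}}]
The number $\delta(G)$ is the least $d$ with the following property.
For every such product and every $x\in X$ with closed orbit, there is a set $I$ of at most $d$ indices such that $Gx_I$ is closed and $\dim Gx_I=\dim Gx$.
If there is no such $d$, then $\delta(G)=\infty$.
\end{definition}

\subsection{Closed orbits in products: earlier results and motivation}
Domokos and Szab\'o introduced this invariant in their study of separating invariants that depend on few factors \cite[Lemma 5.10]{DS}.
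They deduced from Steinitz's theorem that $\delta(G)=2r$ for a torus of rank $r$.
By analyzing the roots of binary forms, they proved $\delta(\mathrm{SL}_2(\mathbb C))=3$ and determined $\delta(\mathrm{GL}_2(\mathbb C))$.
They left the general case open \cite[Question 5.4]{DS}:
\begin{quote}
\centering
Is $\delta(G)$ finite for every reductive group $G$?
\end{quote}
We know of no published bound for any simple group of rank at least two.
Steinitz's theorem applies to each maximal torus of $G$ separately, but the factors it selects vary with the torus.

\subsection{The invariant as a Helly number: main result}
For a reductive group $G$, let $s(G)$ be the largest size of a set of pairwise orthogonal roots of $G^\circ$.

\begin{theorem}[Main Theorem]\label{main}
If $G$ is a reductive group of rank $r$ over an algebraically closed field of any characteristic, then
\[
\delta(G)=2r+s(G).
\]
\end{theorem}

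Thus $2r\leq\delta(G)\leq 3r$, and $\delta$ is additive on products of reductive groups.
The values for simple groups are in Table~\ref{values}.
For example, $\delta(\mathrm{GL}_n)=\lfloor 5n/2\rfloor$, and a closed orbit of $E_8$ is always witnessed by $24$ factors but not always by $23$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{9pt}
\centering
\caption{The invariant $\delta$ for simple groups}\label{values}
\begin{tabular}{@{}lccclcc@{}}\toprule
$G$ & $s(G)$ & $\delta(G)$ && $G$ & $s(G)$ & $\delta(G)$\\
\cmidrule(r){1-3}\cmidrule(l){5-7}
$A_n$ & $\lceil n/2\rceil$ & $\lceil 5n/2\rceil$ && $E_6$ & $4$ & $16$\\
$B_n$, $C_n$ & $n$ & $3n$ && $E_7$ & $7$ & $21$\\
$D_n$, $n$ even & $n$ & $3n$ && $E_8$ & $8$ & $24$\\
$D_n$, $n$ odd & $n-1$ & $3n-1$ && $F_4$ & $4$ & $12$\\
 & & && $G_2$ & $2$ & $6$\\
\bottomrule
\end{tabular}
\end{table}

Our strategy parallels that of Hackney and Lynd \cite{HL}, whose language of domains we adopt.
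To compute the higher Segal degree of a partial group, they let it act partially on a set, form the closure space generated by the domains of the action, and identify the degree with a Helly number.
Here the set is the spherical building of $G$, and the domain of a point $y$ consists of the directions of those cocharacters $\lambda$ for which $\lim_{t\to0}\lambda(t)y$ exists.
A tuple has closed orbit and finite stabilizer exactly when the domains of its entries have no common point.
We show that $\delta(G)$ is the Helly number of these domains (Corollary~\ref{helly}).
It is also the largest degree in a natural family of partial groups (Corollary~\ref{degree}).
Only this last statement uses the main theorem of \cite{HL} itself.

The domains are convex, and in this role they appear in the work of Bate, Martin, and R\"ohrle \cite{BMR}.
Convexity alone gives no bound, since every subset of the building of $\mathrm{SL}_2$ is convex.
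We use in addition that a point with nonclosed orbit has contractible domain, an analogue of Serre's criterion for complete reducibility \cite{Serre}.
This brings in the argument behind the topological Helly theorem \cite{Debrunner}, which Farb applied to fixed point sets of groups \cite{Farb}.
The exact value comes from running that argument inside the fixed set of a suitable involution.
The Helly numbers of buildings studied recently in \cite{KKMT,Tsv} are different invariants, which concern containment in a common apartment.

\subsection{Parabolic subgroups and nonreductive groups}
Applying Theorem~\ref{main} to the conjugation action gives the following.

\begin{theorem}\label{parabolic}
Let $G$ be a connected semisimple group of rank $r\geq1$, and let $\Sigma\subseteq G$.
If every subset of $\Sigma$ with at most $2r+s(G)$ elements lies in a proper parabolic subgroup, then so does $\Sigma$.
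When $s(G)=r$, the number $3r$ cannot be lowered.
\end{theorem}

For $\mathrm{SL}_{r+1}$ the best number is already known and is $2r+1$.
By Burnside's theorem, this is the result of Blumenthal and First on irredundant generating sets of matrix algebras \cite{BF}, which corrects earlier work of Laffey.
Theorem~\ref{parabolic} shows that the best number is $3r$ in types $B$, $C$, $D_{2n}$, $E_7$, $E_8$, $F_4$, and $G_2$.

Domokos and Szab\'o also observed that $\delta$ is finite for unipotent groups.
In characteristic zero, reductive and unipotent groups account for all the finite cases.

\begin{theorem}\label{classification}
Let $G$ be a linear algebraic group in characteristic zero.
Then $\delta(G)$ is finite if and only if $G^\circ$ is the direct product of a reductive group and a unipotent group.
\end{theorem}

\subsection{Outline and guide to the proof}
Section~\ref{sec orbits} collects standard facts about closed orbits, and readers who know geometric invariant theory will need only its notation.
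Section~\ref{sec domains} introduces domains and proves the topological estimate, Proposition~\ref{topological}.
Section~\ref{sec roots} supplies a complementary estimate from the root system, Proposition~\ref{full rank}.
The two are combined in Section~\ref{sec main}, where the central step is Proposition~\ref{step}.
Theorems~\ref{parabolic} and~\ref{classification} are proved in Sections~\ref{sec helly} and~\ref{sec nonreductive}, which are independent of each other.

\section{Orbit machinery}\label{sec orbits}

Varieties may be reducible, and reductive groups may be disconnected.
The rank $\rk H$ of a linear algebraic group is the dimension of a maximal torus.
An orbit $Gy$ is closed if and only if $G^\circ y$ is closed, and we use this without comment.
If $G$ is reductive, then $G/H$ is affine if and only if $H$ is reductive \cite{Richardson}.
In particular, the closed orbits of a reductive group in an affine variety have reductive stabilizers.

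\begin{notation}
When $x\in X_1\times\cdots\times X_m$ is fixed, $G_I$ denotes the stabilizer of $x_I$.
We call $I$ \emph{polystable} if $Gx_I$ is closed.
The empty set is polystable, and $G_\varnothing=G$.
A point is \emph{stable} if it has closed orbit and finite stabilizer, and $I$ is stable if $x_I$ is.
\end{notation}

\subsection{Passing to subgroups}
In this subsection $G$ is any linear algebraic group.

\begin{lemma}\label{fiber}
Let $\pi\colon Y\to Z$ be a morphism of $G$-varieties, let $y\in Y$, and suppose that $z=\pi(y)$ has closed orbit.
Then $Gy$ is closed if and only if $G_z^\circ y$ is closed.
\end{lemma}
\begin{proof}
If $Gy$ is closed, then so is $Gy\cap\pi^{-1}(z)=G_zy$.
Conversely, suppose $G_zy$ is closed.
The orbit map $G\to Gz$ is flat, so $G\times Y\to Gz\times Y$ is an open surjection.
The preimage of $G(z,y)$ under this map is the closed set $\{(g,y')\mid g^{-1}y'\in G_zy\}$.
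Hence $G(z,y)$ is closed in $Z\times Y$, and its preimage $Gy$ under $(\pi,\mathrm{id})$ is closed in $Y$.
\end{proof}

\begin{lemma}\label{induce}
Let $H\leq G$ be a closed subgroup with $G/H$ affine, and let $z$ be a point in a product of affine $H$-varieties $Z_1,\dots,Z_m$.
There is a point $x$ in a product of affine $G$-varieties $X_1,\dots,X_m$ such that, for each nonempty $I$, the points $x_I$ and $z_I$ have the same stabilizer, and $Gx_I$ is closed if and only if $Hz_I$ is closed.
In particular, $\delta(H)\leq\delta(G)$.
\end{lemma}
\begin{proof}
The associated bundle $X_i=G\times^HZ_i$ is affine over $G/H$, hence affine.
Put $x_i=[1,z_i]$.
The image of $x_I$ in $(G/H)^I$ has stabilizer $H$, its orbit is the diagonal, and the fiber over it is $Z_I$.
Now apply Lemma~\ref{fiber}.
\end{proof}

\subsection{Optimal cocharacters}
Now let $G$ be connected and reductive.
For a torus $T$, write $Y(T)$ for the real vector space spanned by its cocharacters.
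Fix a conjugation invariant norm on the cocharacters of $G$ which is given on each maximal torus by an integral positive definite quadratic form.
For a maximal torus $T$ and $\lambda\in Y(T)$, let $P_\lambda$ be the parabolic subgroup generated by $T$ and the root groups $U_\alpha$ with $\langle\lambda,\alpha\rangle\geq0$.

\begin{theorem}[{Kempf \cite[Theorem 3.4, Corollary 3.5]{Kempf}}]\label{kempf}
Let $y$ be a point of an affine $G$-variety whose orbit is not closed.
There is a nonempty set $\Lambda(y)$ of \emph{optimal} cocharacters with the following properties.
\begin{enumerate}
\item For $\lambda\in\Lambda(y)$, the limit $\lim_{t\to0}\lambda(t)y$ exists and lies outside $Gy$.
\item The group $P=P_\lambda$ is the same for all $\lambda\in\Lambda(y)$, and it contains $G_y$.
\item $\Lambda(y)$ is a single $P$-conjugacy class, and every maximal torus of $P$ contains a member of it.
\end{enumerate}
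\end{theorem}

The optimal cocharacters are the indivisible ones that move $y$ fastest, relative to their norm, toward the closed orbit in $\overline{Gy}$.
Therefore $\Lambda(y)$ is preserved by any compatible pair of automorphisms of the group and the variety that preserves the norm and fixes $y$.

The next lemma is the torus case of Luna's criterion \cite{Luna}; see \cite{BGM} for versions in positive characteristic.
We include the short proof.

\begin{lemma}\label{luna}
Let $y$ be a point of an affine $G$-variety which is fixed by a torus $S\leq G$, and let $L=C_G(S)$.
Then $Gy$ is closed if and only if $Ly$ is closed.
\end{lemma}
\begin{proof}
If $Gy$ is not closed, then $S$ lies in a maximal torus of the group $P$ of Theorem~\ref{kempf}.
Thus $L$ contains an optimal cocharacter, and $Ly$ is not closed.

Suppose $Gy$ is closed, and put $O=G/G_y$.
At a point $z\in O^S$, the differential $\mathfrak g\to T_zO$ is surjective and $S$-equivariant, so it maps $\operatorname{Lie}L=\mathfrak g^S$ onto $(T_zO)^S$.
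Hence every $L$-orbit in $O^S$ is open in $O^S$, and so every such orbit is closed.
As $O\to Gy$ is a homeomorphism, $Ly$ is closed.
\end{proof}

\section{The closure space of a reductive group}\label{sec domains}

In this section $G$ is connected and reductive.
We translate stability into a statement about intersections, and prove a Helly type bound for families whose partial intersections are all contractible.

\subsection{Domains in the building}
For each maximal torus $T$, let $A_T$ be the unit sphere in $Y(T)$.
The \emph{spherical building} $\Delta$ is obtained from these spheres by identifying $\lambda\in A_T$ with $g\lambda g^{-1}\in A_{gTg^{-1}}$ for all $g\in P_\lambda$.
Central directions are included, so the building of a torus is a single sphere.

We use the following standard facts \cite{CLT,BMR}.
The spheres $A_T$, called \emph{apartments}, embed in $\Delta$, and each is a finite union of closed Weyl chambers.
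Any two chambers lie in a common apartment.
The angular metrics on the apartments combine to a $G$-invariant metric on $\Delta$.
Two points at distance less than $\pi$ are joined by a unique geodesic, which lies in every apartment containing both.
Finally, each $G$-orbit meets a given closed chamber exactly once, and the resulting \emph{type map} from $\Delta$ to that chamber is an isometry on every chamber.

Let $V$ be a finite dimensional $G$-module.
For $\lambda\in A_T$, let $V_\lambda$ be the sum of the $T$-weight spaces whose weights $\chi$ satisfy $\langle\lambda,\chi\rangle\geq0$.
This subspace is $P_\lambda$-stable, so it depends only on the point of $\Delta$ given by $\lambda$.

\begin{definition}
Let $y$ be a point of an affine $G$-variety, embedded as a closed $G$-subvariety of a module $V$.
The \emph{domain} of $y$ is
\[
\D(y)=\{\lambda\in\Delta\mid y\in V_\lambda\}.
\]
\end{definition}

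The set $\D(y)\cap A_T$ is cut out by a rational polyhedral cone, and the cocharacters in this cone are those for which $\lim_{t\to0}\lambda(t)y$ exists.
It follows that $\D(y)$ does not depend on the embedding, and that it contains the direction of a cocharacter if it is nonempty.
It also contains the geodesic between any two of its points at distance less than $\pi$.
On a product we have
\[
\D(x_I)=\bigcap_{i\in I}\D(x_i).
\]
As in \cite[\S6]{HL}, the intersections of domains make $\Delta$ into a closure space.

\begin{lemma}\label{domains}
Let $y$ be a point of an affine $G$-variety.
\begin{enumerate}
\item The point $y$ is stable if and only if $\D(y)=\varnothing$.
\item If $Gy$ is not closed, then $\Lambda(y)$ determines a single point $\kappa(y)\in\D(y)$, and every point of $\D(y)$ is at distance less than $\pi$ from $\kappa(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $Gy$ is not closed, then $\D(y)$ is nonempty by Theorem~\ref{kempf}.
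If $Gy$ is closed and $G_y$ is infinite, then the reductive group $G_y$ has a nontrivial cocharacter, and again $\D(y)$ is nonempty.
Conversely, suppose $Gy$ is closed and $y$ has a limit under a nontrivial cocharacter.
The limit is a point of $Gy$ fixed by that cocharacter, so $G_y$ is infinite.

(2) The first assertion follows from Theorem~\ref{kempf}.
Suppose $\mu\in\D(y)$ is at distance $\pi$ from $\kappa(y)$, and choose an apartment $A_T$ containing both points.
Then $T$ contains an optimal cocharacter $\lambda$, and $\mu$ is the direction of $-\lambda$.
Since $y$ has a limit under both $\lambda$ and $-\lambda$, it is fixed by $\lambda$.
This contradicts Theorem~\ref{kempf}(1).
\end{proof}

\subsection{A Helly bound with symmetry}
Let $\sigma$ be an automorphism of $G$ with $\sigma^2=1$.
We may take the norm to be $\sigma$-invariant, so that $\sigma$ acts isometrically on $\Delta$.
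Fix a Borel subgroup $B$ and a maximal torus $T\leq B$.
After composing $\sigma$ with an inner automorphism, we obtain an automorphism preserving $B$ and $T$.
Let $\theta$ be the linear map that it induces on $Y(T)$, and put
\[
f(\sigma)=\dim Y(T)^\theta.
\]
For example, $f(\mathrm{id})=\rk G$.
The type map to the chamber of $B$ intertwines $\sigma$ and $\theta$.
Consequently, the $\sigma$-fixed points in any one chamber form a compact set that embeds in a sphere of dimension $f(\sigma)-1$.

\begin{proposition}\label{topological}
Let $I\subsetneq J$ be sets of indices.
Suppose that $\sigma$ acts compatibly on $X_j$ and fixes $x_j$ for every $j\in J$.
If $J$ is stable and no set strictly between $I$ and $J$ is polystable, then
\[
|J\setminus I|\leq f(\sigma)+1.
\]
\end{proposition}
\begin{proof}
Put $K=J\setminus I$ and $q=|K|$.
We may assume $q\geq2$.
Let $\Omega$ be the boundary of the simplex with vertex set $K$, a sphere of dimension $q-2$.
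For $\varnothing\neq F\subsetneq K$, let $\Omega_F$ be the closed face spanned by $F$.
We construct a continuous map $\varphi\colon\Omega\to\Delta^\sigma$, with image in a finite union of chambers, such that
\begin{equation}\label{carrier}
\varphi(\Omega_F)\subseteq\D(x_{J\setminus F})\qquad\text{for all }F.
\end{equation}

The construction is by induction on $|F|$.
The set $J\setminus F$ lies strictly between $I$ and $J$, so $p=\kappa(x_{J\setminus F})$ is defined, and it is fixed by $\sigma$.
If $\Omega_F$ is a vertex, send it to $p$.
Otherwise $\varphi$ is already defined on the boundary of $\Omega_F$ and maps this boundary into $\D(x_{J\setminus F})$.
Send the barycenter of $\Omega_F$ to $p$ and extend along geodesics, as Lemma~\ref{domains}(2) permits.
These geodesics lie in $\D(x_{J\setminus F})$, and by uniqueness they are fixed pointwise by $\sigma$.
Each of the finitely many chambers used so far lies in an apartment with $p$, and within an apartment the geodesics vary continuously.
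Hence the extension is continuous, and its image again lies in a finite union of chambers.

The compact set $Q=\varphi(\Omega)$ is a finite union of closed sets of dimension at most $f(\sigma)-1$.
By the sum theorem for covering dimension \cite{HW}, we have $\dim Q\leq f(\sigma)-1$.
The compact sets $Q_k=\varphi(\Omega_{K\setminus\{k\}})$, for $k\in K$, cover $Q$.
By \eqref{carrier} we have $Q_k\subseteq\D(x_{I\cup\{k\}})$, so their intersection lies in $\D(x_J)=\varnothing$.
Thus the barycentric coordinates
\[
\psi(p)_k=\frac{\operatorname{dist}(p,Q_k)}{\sum_{l\in K}\operatorname{dist}(p,Q_l)}
\]
define a continuous map $\psi\colon Q\to\Omega$.
The composite $\psi\varphi$ sends each facet of $\Omega$ into itself, so it is homotopic to the identity along straight lines.
Therefore $Q$ has nonzero \v Cech cohomology in degree $q-2$.
It follows that $q-2\leq\dim Q\leq f(\sigma)-1$.
\end{proof}

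\section{Orthogonal sets of roots}\label{sec roots}

Proposition~\ref{topological} controls the gaps between polystable sets.
In this section we control the polystable sets whose stabilizers have full rank.
Let $W$ be the Weyl group of a reduced crystallographic root system $\Phi$ in a Euclidean space of dimension $r$, which $\Phi$ need not span.
Let $s$ be the largest number of pairwise orthogonal roots.
The first lemma is well known.

\begin{lemma}\label{eigenvalue}
The multiplicity of $-1$ as an eigenvalue of any $w\in W$ is at most $s$, with equality for some $w$ satisfying $w^2=1$.
Moreover, there are $s$ pairwise orthogonal roots such that no sum or difference of two of them is a root.
\end{lemma}
\begin{proof}
Let $E=\ker(w+1)$.
The pointwise stabilizer $W_0$ of $E$ is the Weyl group of $\Phi_0=\Phi\cap E^\perp$ \cite[1.12]{Humphreys}.
After multiplying $w$ by an element of $W_0$, we may assume that it preserves a positive system of $\Phi_0$, and it still acts as $-1$ on $E$.
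Then $w^2\in W_0$ preserves that positive system, so $w^2=1$.
An involution is a product of reflections in pairwise orthogonal roots \cite[Lemma 5]{Carter}, whence $\dim E\leq s$.
The product of the reflections in $s$ orthogonal roots gives equality.

For the last statement, choose $s$ orthogonal roots with the largest sum of squared lengths.
If $\alpha$ and $\beta$ are two of them and one of $\alpha\pm\beta$ is a root, then both are roots.
Replacing $\alpha,\beta$ by $\alpha+\beta,\alpha-\beta$ would increase the sum.
\end{proof}

A set of reflections is \emph{irredundant} if no member lies in the group generated by the others.

\begin{lemma}\label{reflections}
If $r\geq1$, then an irredundant set of reflections in $W$ has at most $r+s-1$ elements.
\end{lemma}
\begin{proof}
Choose a root for each reflection, and join two roots when they are not orthogonal.
Distinct components of this graph span orthogonal subspaces.
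It therefore suffices to consider one component, which generates an irreducible Weyl group $W'$, and to show that it has at most $n+s'-1$ vertices.
Here $n$ is the rank of $W'$ and $s'$ is its largest number of pairwise orthogonal roots.

The component contains $n$ linearly independent roots that form a connected subgraph.
Indeed, if the roots chosen so far span a nonzero subspace $E$ of dimension less than $n$, then some edge joins a root in $E$ to a root outside $E$.
The latter is not orthogonal to $E$, so it may be chosen next.

Adjoining the remaining reflections one at a time produces a strictly increasing chain of irreducible Weyl groups of rank $n$ ending at $W'$.
We must check that the chain has at most $s'-1$ steps.
If $W'$ has type $A_n$, it has no steps, since this type has the smallest order in rank $n$.
Suppose $W'$ has another type.
For $n=2$ the possible orders are $6$, $8$, and $12$, so there is at most one step, while $s'=2$.
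For $n=3$ there are only two irreducible Weyl groups, while $s'=3$.
For $n\geq4$ there are at most four, while $s'\geq4$.
\end{proof}

\begin{proposition}\label{full rank}
Let $G$ be connected and reductive of rank $r\geq1$, and suppose $\rk G_I=r$.
Then every subset of $I$ is polystable, and there is $I_0\subseteq I$ such that $G_{I_0}^\circ=G_I^\circ$ and $|I_0|\leq r+s(G)-1$.
\end{proposition}
\begin{proof}
Let $T\leq G_I$ be a maximal torus.
Since $C_G(T)=T$, Lemma~\ref{luna} shows that every $J\subseteq I$ is polystable.
Thus $G_J^\circ$ is reductive.
It is generated by $T$ and its root groups, and its root system is
\[
\Phi_J=\{\alpha\in\Phi\mid U_\alpha\leq G_J\}=\bigcap_{j\in J}\Phi_{\{j\}}.
\]
Choose $I_0\subseteq I$ minimal with $\Phi_{I_0}=\Phi_I$.
For each $i\in I_0$, pick a root $\beta_i$ in $\Phi_{I_0\setminus\{i\}}$ but not in $\Phi_{\{i\}}$.
The Weyl group of $\Phi_{\{i\}}$ contains the reflection in $\beta_j$ for each $j\neq i$.
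It does not contain the reflection in $\beta_i$, because its only reflections are those in its own roots \cite[1.14]{Humphreys}.
These reflections are therefore distinct and irredundant, and Lemma~\ref{reflections} applies.
\end{proof}

\section{The invariant of a reductive group}\label{sec main}

The upper bound in Theorem~\ref{main} is proved by lowering the rank of the stabilizer in stages.
The following proposition bounds the number of factors used in one stage, in a form that telescopes.

\begin{proposition}\label{step}
Let $G$ be connected and reductive.
Let $J$ be minimal under inclusion among the polystable sets with $\rk G_J<\rk G$, and put $H=G_J^\circ$.
Then
\[
|J|\leq\bigl(2\rk G+s(G)\bigr)-\bigl(2\rk H+s(H)\bigr).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound is Example~\ref{extremal} below.
For the upper bound we may assume $G$ is connected, and we use induction on $r$.
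If $r=0$, the empty set of indices suffices.
Let $r\geq1$, and let $x$ have closed orbit.
If $\rk G_x=r$, apply Proposition~\ref{full rank}.

Otherwise there is a set $J$ as in Proposition~\ref{step}.
The group $H=G_J^\circ$ is reductive of smaller rank, and $Hx$ is closed by Lemma~\ref{fiber}.
By induction there is a set $J'$ of at most $2\rk H+s(H)$ indices such that $Hx_{J'}$ is closed and $\dim H_{J'}=\dim H_x$.
Since $H$ fixes $x_J$, Lemma~\ref{fiber} shows that $J\cup J'$ is polystable for $G$.
Moreover,
\[
\dim G_{J\cup J'}=\dim H_{J'}=\dim H_x=\dim G_x,
\]
and $|J\cup J'|\leq2r+s(G)$ by Proposition~\ref{step}.
\end{proof}

We describe the extremal configuration first, since it explains the formula.

\begin{example}\label{extremal}
Let $\Gm$ act on two affine lines with weights $1$ and $-1$.
The point $(1,1)$ is stable, and neither coordinate has closed orbit.

Next let $\mathrm{PGL}_2$ act on the affine surface $Z$ of ordered pairs of distinct points of $\PP^1$, and consider
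\[
\bigl((0,1),\,(1,\infty),\,(\infty,0)\bigr)\in Z^3.
\]
Its stabilizer is trivial, and its orbit is the closed set of all triples $((a,b),(b,c),(c,a))$ in $Z^3$.
The projection to the first two factors has orbit $\{((a,b),(b,c))\mid a\neq c\}$, which is not closed.
By symmetry the same holds for the other two pairs of factors.

Now let $G$ be reductive of rank $r\geq1$, and put $s=s(G)$.
Choose roots $\beta_1,\dots,\beta_s$ as in the last part of Lemma~\ref{eigenvalue}.
A maximal torus and the groups $U_{\pm\beta_j}$ generate a reductive subgroup $H$ with root system of type $A_1^s$.
It maps onto $\mathrm{PGL}_2^s\times\Gm^{r-s}$ with finite kernel.
Taking the above points for each factor, we obtain an $H$-stable tuple with $3s+2(r-s)=2r+s$ entries, which ceases to be stable when any one entry is removed.
Lemma~\ref{induce} gives a tuple with the same properties for $G$.
By Lemma~\ref{domains}(1), every superset of a stable set is stable, so no proper subtuple is stable.
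Hence $\delta(G)\geq2r+s$.
\end{example}

\begin{proof}[Proof of Proposition~\ref{step}]
Let $S$ be a maximal torus of the reductive group $H$, and put
\[
L=C_G(S),\qquad M=L/S,\qquad c=\rk M=\rk G-\rk H\geq1.
\]
The connected reductive group $M$ acts on $X_j^S$, which contains $x_j$ for each $j\in J$.
By Lemma~\ref{luna}, a subset $I\subseteq J$ is polystable for $G$ if and only if it is polystable for $M$.
Also $\rk M_I=\rk G_I-\rk H$, because a maximal torus of $G_I$ containing $S$ lies in $L$.
It follows that $J$ is stable for $M$.
By the minimality of $J$, every proper polystable subset $I$ of $J$ has $\rk M_I=c$.

By Lemma~\ref{eigenvalue}, there is $n\in N_H(S)$ with $n^2\in S$ whose action on $Y(S)$ has eigenvalue $-1$ with multiplicity $s(H)$.
Conjugation by $n$ induces an automorphism $\sigma$ of $M$ with $\sigma^2=1$.
The element $n$ acts compatibly on $X_j^S$ and fixes $x_j$ for each $j\in J$.
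Write $f=f(\sigma)$.

The set $J$ is nonempty, so it has a maximal proper polystable subset $I$.
Proposition~\ref{topological}, applied to $M$, gives
\begin{equation}\label{first}
|J\setminus I|\leq f+1.
\end{equation}

Next apply Proposition~\ref{full rank} to $M$ and $I$, obtaining a polystable set $I_0\subseteq I$ with $M_{I_0}^\circ=M_I^\circ$.
By Lemma~\ref{fiber}, the point $x_{J\setminus I}$ is stable for this group.
By the same lemma, $I_0\cup(J\setminus I)$ is then stable for $M$.
No proper subset of $J$ is stable for $M$, so $I_0=I$.
Therefore
\begin{equation}\label{second}
|I|\leq c+s(M)-1.
\end{equation}

It remains to compare $f+s(M)$ with $s(G)$.
Choose a Borel subgroup $B$ of $L$ and a maximal torus $T\leq B$.
Then $T$ contains $S$ and is a maximal torus of $G$.
Choose $l\in L$ such that $ln$ normalizes $B$ and $T$, and let $w$ be the class of $ln$ in the Weyl group of $G$.
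On $Y(S)$ the element $w$ acts as $n$ does.
On $Y(T)/Y(S)=Y(T/S)$ it induces the map $\theta$ associated with $\sigma$, whose fixed space has dimension $f$.

The Weyl groups of $L$ and $M$ agree.
Choose an element $u$ of this group whose $(-1)$-eigenspace $E$ in $Y(T/S)$ has dimension $s(M)$.
Then $uw$ acts as $-1$ on $E\cap Y(T/S)^\theta$, which has dimension at least $s(M)+f-c$.
Since $u$ is trivial on $Y(S)$, the eigenvalue $-1$ of $uw$ has multiplicity $s(H)$ on $Y(S)$.
Adding the multiplicities on the subspace and the quotient, and using Lemma~\ref{eigenvalue} for $G$, we get
\begin{equation}\label{third}
s(H)+s(M)+f-c\leq s(G).
\end{equation}
Together, \eqref{first}, \eqref{second}, and \eqref{third} give
\[
|J|\leq c+s(M)+f\leq2c+s(G)-s(H).\qedhere
\]
\end{proof}

\section{Helly numbers and degrees}\label{sec helly}

Throughout this section $G$ is connected and reductive of rank $r\geq1$.
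Following \cite[\S7]{HL}, call a finite family of sets \emph{critical} if its intersection is empty and becomes nonempty when any one member is dropped.

\begin{corollary}\label{helly}
The largest size of a critical family of domains in $\Delta$ is $\delta(G)=2r+s(G)$.
\end{corollary}
\begin{proof}
By Lemma~\ref{domains}(1), the family $(\D(x_i))$ is critical exactly when $x$ is stable and no proper subtuple is stable.
Its size is then at most $\delta(G)$, and Example~\ref{extremal} attains the bound.
\end{proof}

\subsection{Parabolic subgroups}
For the conjugation action of $G$ on itself, the domain of $g$ is $\{\lambda\in\Delta\mid g\in P_\lambda\}$.
When $G$ is semisimple, the groups $P_\lambda$ with $\lambda\in\Delta$ are exactly the proper parabolic subgroups.

\begin{proof}[Proof of Theorem~\ref{parabolic}]
The proper parabolic subgroups form a finite union of flag varieties, in which those containing a given element form a closed set.
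So if $\Sigma$ lies in no proper parabolic subgroup, the same is true of a finite subset.
A minimal such subset gives a critical family of domains, and Corollary~\ref{helly} bounds its size.

Suppose $s(G)=r$, and take $\beta_1,\dots,\beta_r$ as in Example~\ref{extremal}.
The groups $H_j=\langle U_{\beta_j},U_{-\beta_j}\rangle$ commute, and each acts on its flag variety $\PP^1$.
In each $H_j$ take the three maximal tori that fix two of the points $0,1,\infty$.
Any two of them generate a Borel subgroup of $H_j$, and all three generate $H_j$.

A parabolic subgroup containing all $3r$ tori contains the maximal torus $T$ used to define the roots.
It is thus $P_\lambda$ for some $\lambda\in Y(T)$ with $\langle\lambda,\pm\beta_j\rangle\geq0$ for all $j$.
This forces $\lambda=0$ and $P_\lambda=G$.
If one torus of $H_j$ is omitted, the other two lie in $P_\lambda$ for a nontrivial cocharacter $\lambda$ of $H_j$.
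This proper parabolic subgroup also contains $H_i$ for each $i\neq j$.

Finally, each torus can be replaced by one of its elements.
Embed the finitely many flag varieties of $G$ in the projective spaces of $G$-modules, and choose an element of the torus on which the distinct weights of these modules take distinct values.
This element has the same fixed points as the torus, so it lies in the same parabolic subgroups.
\end{proof}

\subsection{The partial group of nonstable tuples}
Let $V$ be a finite dimensional $G$-module such that some tuple of vectors in $V$ is stable.
The additive group of $V$ acts partially on $\Delta$: we declare $v\cdot\lambda$ to be defined, and equal to $\lambda$, when $v\in V_\lambda$.
The construction of \cite[\S5]{HL} produces a partial group $L_\Delta(V)\subseteq BV$ with a characteristic action on $\Delta$.
Its $n$-simplices are the tuples in $V^n$ that are not stable, and the domain of a simplex in the sense of \cite{HL} is its domain in ours.
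Recall that the \emph{degree} of a partial group is the least $k\geq1$ for which it is lower $(2k{-}1)$-Segal.

\begin{corollary}\label{degree}
The largest degree of $L_\Delta(V)$, as $V$ varies, is $2r+s(G)$.
\end{corollary}
\begin{proof}
An intersection of domains of vectors depends only on the span of those vectors.
Hence every closed set is the domain of a finite tuple, and closed sets satisfy the descending chain condition.
Since $V=V_\lambda+V_{-\lambda}$ for $\lambda\in A_T$, there is a basis of $V$ consisting of $1$-simplices.
This basis is a stable tuple, so $L_\Delta(V)$ is not a group.
Under these two conditions, the main theorem of \cite{HL} identifies the degree with the largest size of a critical family of closed sets.
Corollary~\ref{helly} now gives the upper bound.
For equality, embed each variety from Example~\ref{extremal} in a module, and let $V$ be the direct sum of these modules.
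\end{proof}

\section{The nonreductive case}\label{sec nonreductive}

A single two-dimensional group is responsible for every failure of finiteness in Theorem~\ref{classification}.

\begin{example}\label{affine}
Let $A=\Ga\rtimes\Gm$ be the group of linear maps $(y,u)\mapsto(ty,u+by)$.
For a nonconstant polynomial $q$, this action lifts to the Danielewski surface $\{(y,u,z)\mid yz=q(u)\}$ by
\[
z\longmapsto t^{-1}\Bigl(z+\frac{q(u+by)-q(u)}{y}\Bigr).
\]
Take distinct scalars $c_1,\dots,c_m$ with $m\geq2$.
Let $X_i$ be the surface for $q_i(u)=\prod_{j\neq i}(u-c_j)$, and let $x_i=(1,0,q_i(0))$.
For nonempty $I$, the orbit of $x_I$ consists of the tuples whose entries share the same $y$ and $u$, with $y\neq0$.
When $I$ contains every index, the condition $y\neq0$ is automatic, because the $q_i$ have no common zero.
Thus $Ax$ is closed, and it has dimension two.
If $I$ is nonempty and $j\notin I$, then $Ax_I$ contains the constant tuple with entry $(y,c_j,0)$ for each $y\neq0$, but not for $y=0$.
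So $Ax_I$ is not closed.
Since $m$ is arbitrary, $\delta(A)=\infty$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{classification}]
We have $\delta(G)\leq\delta(G^\circ)$ by restricting actions, and the reverse inequality holds by Lemma~\ref{induce}.
So assume $G$ is connected, and choose a Levi decomposition $G=U\rtimes R$, with $U$ unipotent and $R$ reductive.

Suppose first that $R$ does not centralize $U$.
As $R$ is generated by tori, some one-dimensional torus $S\leq R$ has a vector of nonzero weight in $\operatorname{Lie}U$.
Exponentiating gives a subgroup $N\cong\Ga$ of $U$ such that $H=N\rtimes S$ maps onto $A$.
Thus $\delta(H)=\infty$ by Example~\ref{affine}.
The variety $G/N\cong R\times U/N$ is affine, and so is its quotient $G/H$ by the free action of $S$.
Lemma~\ref{induce} gives $\delta(G)=\infty$.

Now suppose $G=U\times R$.
We claim that a point $y$ of an affine $G$-variety $Y$ has closed $G$-orbit if and only if it has closed $R$-orbit.
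The $R$-orbits in $Gy$ all have the same dimension, so they are closed in $Gy$, and this proves one direction.
For the other, assume $Ry$ is closed, and let $z$ be the image of $y$ in the affine quotient $Y/\!\!/R$.
The orbit $Gz=Uz$ is closed because $U$ is unipotent.
The group $G_z$ preserves the fiber over $z$, and hence the unique closed $R$-orbit in that fiber.
So $G_zy=Ry$ is closed, and Lemma~\ref{fiber} proves the claim.

Let $x$ be a point of a product with closed $G$-orbit.
By the claim and Theorem~\ref{main}, there is a set $I$ of at most $\delta(R)$ indices such that $Rx_I$ is closed and $R_I^\circ$ fixes $x$.
Every superset of $I$ is polystable for $R$ by Lemma~\ref{fiber}, and hence for $G$.
Since $G_I/R_I$ embeds in $U$, we have $\dim G_I-\dim G_x\leq\dim U$.
Whenever $\dim G_J>\dim G_x$, some further index lowers the dimension of the stabilizer.
Adjoining at most $\dim U$ indices to $I$, we conclude that $\delta(G)\leq\delta(R)+\dim U$.
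\end{proof}

\end{document}
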